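\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Semidefinite Metrics on Locally Projectively Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A negative section $u$ of the dual tautological bundle of a locally projectively flat manifold $M$ defines a tensor $h=-\frac1u u_{ij}$. Loftin showed that a compact $M$ is a quotient of a bounded convex domain if $h$ is positive definite everywhere. We prove that it is enough for $h$ to be semidefinite, and definite at a single point. The same holds for noncompact $M$ if $h$ is complete. The statement becomes false if the bundle is twisted by a flat line bundle, and the related theorems of Koszul and Shima have no such extension. The proof transports Monge-Amp\`ere mass across the set where $h$ degenerates. In the opposite case $h\equiv0$, we prove the Markus conjecture for convex affine manifolds of every dimension.
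\end{abstract}

\maketitle

\section{Introduction}

A manifold $M^n$ is locally projectively flat if it has an atlas with values in $\rp^n$ whose coordinate changes are projective. Our manifolds are connected and, unless we say otherwise, have no boundary. We call $M$ \emph{convex} if its universal cover $\tilde M$ develops injectively onto a convex domain in the sphere $\sph^n$. We call it \emph{properly convex} if this domain is moreover bounded in some affine chart.

Such a manifold carries a tautological line bundle $\tau$. Loewner and Nirenberg \cite{LN} observed that, for a negative section $u$ of $\tau^*$, the tensor
$$h=-\frac1u\,u_{ij}\,dt^idt^j$$
is independent of the projective coordinates $t$. Loftin \cite{Lof} proved that a compact $M$ is properly convex if $h$ is a Riemannian metric. This criterion is closely related to the theorems of Koszul \cite{Kos} and Shima \cite{Shi}, which deduce the convexity of a compact affine manifold from a Hessian metric. By work of Shima-Yagi \cite{SY} and Cooper-Long-Tillmann \cite{CLT}, completeness of the metric can replace compactness. These results need definiteness at every point, and Loftin raised the question of what happens when the Hessian degenerates. We show that one point suffices.

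A semidefinite $h$ still assigns lengths to paths, and so defines a pseudodistance. We say that $h$ is \emph{complete} if the closed balls of this pseudodistance are compact. This is the usual notion if $h$ is Riemannian, and it is automatic if $M$ is compact.

\begin{thm}\label{main}
For a locally projectively flat manifold $M$, the following are equivalent:
\begin{enumerate}
\item There is a negative $C^2$ section $u$ of $\tau^*$ for which $h$ is positive semidefinite, complete, and positive definite at one point.
\item $M$ is properly convex.
\end{enumerate}
\end{thm}

For compact $M$ we need no differentiability (Theorem \ref{rough} below). The condition at one point cannot be dropped, as a flat torus with $u=-1$ shows. That 2 implies 1 is due to Cheng and Yau \cite{CY77,CY86}.

Geometrically, the radial graph of $-\frac1u$ over $\tilde M$ is a locally convex hypersurface in $\re^{n+1}$ with a strictly convex point. Theorem \ref{main} is thus a centroaffine counterpart of the theorems of van Heijenoort \cite{vH} and Sacksteder \cite{Sac}. They assume Euclidean completeness, which is not given here. Even for compact $M$, we do not know in advance that the lift of $h$ to $\tilde M$ is complete.

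One might try to spread the strict convexity by local modifications. Cooper, Long and Tillmann \cite[Section 8]{CLT} describe such a procedure, in which caps are cut off repeatedly, starting from one strictly convex point. The next result shows that in general a procedure of this kind cannot reach every point. A \emph{twisted section} of $\tau^*$ is a family of local sections which agree on overlaps up to positive constant factors. It defines a tensor $h$ just as before.

\begin{thm}\label{twisted}
There is a closed locally projectively flat surface which is not convex, but has a smooth negative twisted section with $h\ge0$ everywhere and $h>0$ on a nonempty open set.
\end{thm}

The global fact behind Theorem \ref{main} is that $(-u)\det(u_{ij})\,dt$ is a measure on $M$, so that we can integrate by parts. For each $z\in M$ we pull $u$ down at $z$ and take a convex envelope. We then show that the Monge-Amp\`ere measure of the envelope has an atom at $z$. The model is the solution of the Grauert-Riemenschneider conjecture by Siu \cite{Siu} and Demailly \cite{Dem}, and especially the concentration of mass of Demailly and P\u aun \cite{DP}. Our integration by parts follows a scheme familiar from pluripotential theory, as in B{\l}ocki \cite{Blo}. In the noncompact case we add exponential weights in the manner of Agmon \cite{Agm}. On manifolds already known to be convex, related measures and envelopes are studied by Fillastre \cite{Fil}, Guedj-T\^o \cite{GT} and Fox \cite{Fox}.

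There remains the case where $h\ge0$ is degenerate everywhere. One would like to conclude that a compact $M$ is still convex. We prove this for surfaces, but not in general. If $h\equiv0$, then $M$ is an affine manifold with parallel volume, and the next theorem shows that the question is then equivalent to the conjecture of Markus that such manifolds are complete.

\begin{thm}\label{markus}
Let $\Omega\subset\re^n$ be a convex domain. If a group of volume-preserving affine maps acts freely, properly discontinuously and cocompactly on $\Omega$, then $\Omega=\re^n$.
\end{thm}

Jo and Kim \cite{JK} proved this for $n\le5$. See \cite{DGH} for the present state of the Markus conjecture.

\begin{rem}
The density $(-u)^{-n-1}dt$ is parallel for exactly one torsion-free connection in the projective class, and the Ricci tensor of that connection is $-(n-1)h$. So for $n\ge2$, a compact manifold is properly convex if it has a projectively flat connection with parallel volume whose Ricci tensor is nonpositive, and negative definite at one point. Wu's criterion for projective hyperbolicity \cite{Wu} also allows a semidefinite Ricci tensor, but asks for some negativity along every maximal geodesic.
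\end{rem}

\section{Convex sections}

Let $t$ and $\tilde t$ be overlapping systems of inhomogeneous coordinates on $M$. Locally there are a unique matrix $A$ with $|\det A|=1$ and a unique positive function $\lambda$ such that
$$A(t,1)=\lambda(t)\,(\tilde t,1).$$
By uniqueness these matrices form a cocycle. They glue the cones $\{r(t,1):r>0\}$ into an affine manifold $\hat M$, the positive half of $\tau$. In particular, an oriented tautological bundle always exists (compare \cite[Section 2]{CLT}).

A section of $\tau^*$ is given by local functions with $u(t)=\lambda(t)\tilde u(\tilde t)$. Equivalently, it is the function $\hat u(r(t,1))=ru(t)$ on $\hat M$. We call $u$ \emph{convex} if its local representatives are locally convex functions, or equivalently if $\hat u$ is locally convex. Convex sections are locally Lipschitz, and need not be differentiable.

If $u$ is $C^2$ and $r(s)(t(s),1)$ is an affinely parametrized segment in $\hat M$, then along this segment
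\begin{equation}\label{cone}
\hat u''=r\,u_{ij}\,\dot t^i\dot t^j.
\end{equation}
With $P=\partial\tilde t/\partial t$, we have the transformation rules
\begin{equation}\label{rules}
D^2u=\lambda\,P^\top(D^2\tilde u)P,\qquad |\det P|=\lambda^{-n-1}.
\end{equation}
The first follows from (\ref{cone}), and the second from $|\det A|=1$.

\section{Monge-Amp\`ere measures}

We recall some standard facts from \cite[Chapter 1]{Gut} and \cite{RT}. The Monge-Amp\`ere measure $\MA(f)$ of a convex function assigns to a Borel set the Lebesgue measure of the set of slopes of the supporting affine functions at its points. It equals $\det(D^2f)\,dt$ if $f$ is $C^2$, and it is weakly continuous under locally uniform convergence. The slopes which support $f$ at more than one point form a null set.

Polarization gives mixed measures $\MA(f_1,\dots,f_n)$. For $C^2$ functions their density is the mixed discriminant $D(D^2f_1,\dots,D^2f_n)$, which is nonnegative on semidefinite matrices. Hence the mixed measures are nonnegative, weakly continuous, and linear under positive combinations in each argument. We write $f[j]$ for an argument repeated $j$ times.

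If $f_1,\dots,f_n$ are convex sections and $f_0$ is a continuous section, then $f_0\MA(f_1,\dots,f_n)$ is a well-defined measure on $M$. This follows from (\ref{rules}) and local approximation. It fails for twisted sections.

\begin{prop}\label{parts}
Let $v$ and $w$ be negative convex sections, and put
$$\psi=\max\left(\frac vw-1,\,0\right),\qquad m_j=(-w)\MA(v[j],w[n-j]).$$
Let $0\le j<n$.
\begin{enumerate}
\item If $M$ is compact, then $\int\psi\,dm_j\le\int\psi\,dm_{j+1}$.
\item Let $u$ be a negative convex $C^2$ section, with tensor $h$, such that $2u\le w$ and $2w-u$ is convex. Let $\chi$ be a Lipschitz function and $k\ge0$ a continuous function, both with compact support, such that $d\chi\otimes d\chi\le k\,h$ almost everywhere. Then
$$\int\chi^2\psi\,dm_j\le\int\chi^2\psi\,dm_{j+1}+4\int k\,\psi^2\,dm_j.$$
\end{enumerate}
\end{prop}

\begin{proof}
We prove 2. The proof of 1 is the same, with $\chi=1$, $k=0$ and no need for $u$.

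Work in a chart, and suppose first that $v$ and $w$ are smooth. Define a symmetric matrix $T$ by requiring
$$T^{ab}B_{ab}=D(D^2v[j],D^2w[n-1-j],B)$$
for all symmetric $B$. Then $T\ge0$. Also $\partial_aT^{ab}=0$, because $T$ is a multiple of the coefficient of $s^j$ in the cofactor matrix of $D^2(sv+w)$. Put $\varphi=v/w$ and
$$J=w^2\,T\na\varphi=w\,T\na v-v\,T\na w.$$
Identifying measures with their densities, we find $\dv J=\varphi m_j-m_{j+1}$. Now $d\psi=d\varphi$ where $\psi>0$, and $d\psi=0$ almost everywhere else. Therefore
$$\dv(\chi^2\psi J)=\chi^2\psi(\varphi m_j-m_{j+1})+w^2\left[\chi^2T(d\psi,d\psi)+2\chi\psi\,T(d\chi,d\psi)\right].$$
The bracket is at least $-\psi^2T(d\chi,d\chi)\ge-k\psi^2T^{ab}h_{ab}$. Since $\psi\varphi\ge\psi$, we obtain
\begin{equation}\label{local}
\dv(\chi^2\psi J)\ge\chi^2\psi(m_j-m_{j+1})-k\psi^2\frac{w^2}{|u|}\MA(v[j],w[n-1-j],u).
\end{equation}

In general, approximate $v$ and $w$ locally uniformly in the chart by smooth negative convex functions $v_i$ and $w_i$. The entries of $T_i$ are linear combinations of mixed measures whose last argument is a convex quadratic. So they have locally bounded mass and converge weakly to a matrix of measures $T$. The gradients $\na v_i$ are locally uniformly bounded. Hence the fields $T_i\na v_i=\dv(v_iT_i)$ have locally bounded mass. They converge to $\dv(vT)$ as distributions, and so also weakly as measures. The same holds for $T_i\na w_i$. Thus $J_i$ converges weakly to the vector-valued measure
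$$J=w\dv(vT)-v\dv(wT),$$
which does not depend on the approximation. As $\psi_i\to\psi$ locally uniformly, (\ref{local}) holds in the limit in the sense of distributions.

For smooth $v,w$ and any function $f$, the symmetrization of $w\,d\varphi\otimes df$ transforms like a Hessian in (\ref{rules}). So $df(J)\,dt=w^2T(d\varphi,df)\,dt$ is independent of the chart. Smooth convex approximants in one chart are also such in any other. The limit $J$ is therefore globally defined, and (\ref{local}) holds on $M$. Its left side is the divergence of a compactly supported measure, and has integral zero. Finally, the hypotheses give $w^2/|u|\le2|w|$ and
$$\MA(v[j],w[n-1-j],u)\le2\MA(v[j],w[n-j]).$$
Integrating (\ref{local}) now gives the result.
\end{proof}

\section{Envelopes}

Let $u$ be a negative convex section, $z\in M$ and $0<\ep\le1$. Define
$$v_z=\sup\{f:\ f\mbox{ a convex section},\ f\le u,\ f(z)\le(1+\ep)u(z)\}.$$
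This is a convex section. Since $(1+\ep)u$ is a competitor,
\begin{equation}\label{pinch}
(1+\ep)u\le v_z\le u,\qquad v_z(z)=(1+\ep)u(z).
\end{equation}
Let $a(z)$ be the mass of the point $z$ for the measure $(-u)\MA(v_z)$. Both $v_z$ and $a(z)$ depend on $\ep$.

\begin{lem}\label{maximal}
The measure $\MA(v_z)$ vanishes on $\{v_z<u\}\setminus\{z\}$.
\end{lem}

\begin{proof}
Otherwise some open coordinate ball $B$, with closure in this set, has positive mass. Then there is an affine function $l\le v_z$ on $\bar B$ which touches $v_z$ at exactly one point, and that point lies in $B$. For small $\delta>0$, the function $\max(v_z,l+\delta)$ equals $v_z$ near $\partial B$ and lies below $u$. Extended by $v_z$, it is a competitor which exceeds $v_z$ somewhere. This is impossible.
\end{proof}

We call $z$ a \emph{good point} if some convex section $f$ with $2u\le f<0$ is $C^2$ near $z$ and has positive definite Hessian there. The good points form an open set. The next lemma is the cap construction of \cite[Section 8]{CLT}.

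\begin{lem}\label{vertex}
If $a(z)>0$ for some $\ep$, then $z$ is good.
\end{lem}

\begin{proof}
Take coordinates centered at $z$. The supporting slopes of $v_z$ at $z$ form a convex set of positive measure, which therefore has an interior point $p$. On a small closed ball $\bar B\subset\{v_z<u\}$ about $z$, we then have $v_z(t)\ge v_z(0)+p\cdot t+c|t|$ with $c>0$. Let
$$q(t)=v_z(0)+p\cdot t+\delta(1+|t|^2).$$
For small $\delta>0$, the function $\max(v_z,q)$ lies below $u$ on $\bar B$. It equals $v_z$ near $\partial B$ and equals $q$ near $z$. Extend it by $v_z$.
\end{proof}

\section{Convexity of the cone}

The argument of this section is that of Koszul and Shima-Yagi (see \cite{SY} and \cite[Section 3]{CLT}). We include it because our potential is not smooth.

\begin{prop}\label{convexity}
Let $u$ be a negative convex section. Assume either that $M$ is compact, or that $u$ is $C^2$ and $h$ is complete. If every point is good, then $M$ is properly convex.
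\end{prop}

\begin{proof}
Choose convex sections $f_1,f_2,\dots$ with $2u\le f_i<0$, such that $f_i$ is $C^2$ with positive definite Hessian on an open set $U_i$, and the $U_i$ cover $M$. Let $\{\rho_i\}$ be a locally finite partition of unity subordinate to this cover. Put
$$f=u+\sum2^{-i}f_i,\qquad g_0=-\frac1f\sum2^{-i}\rho_i\,D^2f_i.$$
Then $f$ is convex, $3u\le f\le u$, and $g_0$ is a continuous Riemannian metric. Let $g=g_0$ in the compact case, and $g=g_0+\frac13h$ otherwise. In both cases $g$ is complete.

Let $N$ be the cone over $\tilde M$, with developing map $\dev:N\to\re^{n+1}$ and projection $\pi:N\to\tilde M$. Put $\Phi=-\log(-\hat f)$. The map $(\pi,\Phi)$ identifies $N$ with $\tilde M\times\re$, and we measure lengths in $N$ by the complete metric $g+d\Phi^2$.

Let $x:[0,1]\to N$ be an affinely parametrized segment. By (\ref{cone}) and the convexity of each $\hat f_i$, we have $\hat f''\ge(-\hat f)\,g(\pi_*\dot x,\pi_*\dot x)$ along $x$, as measures. Hence $\Phi''\ge g(\pi_*\dot x,\pi_*\dot x)+(\Phi')^2$, and so
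\begin{equation}\label{length}
\mathrm{length}(x)^2\le\Phi'(1^-)-\Phi'(0^+).
\end{equation}

Let $\alpha,\beta:[0,1]\to N$ be segments with $\alpha(0)=\beta(0)$. Consider the set of $s$ for which a segment joins $\alpha(s)$ to $\beta(s)$. It contains $0$, and it is open because $\dev$ is a local diffeomorphism. The joining segments have bounded Euclidean velocity, and $\Phi$ is Lipschitz near the compact set $\alpha\cup\beta$. By (\ref{length}) they have bounded length, so they stay in a compact subset of $N$. By Arzel\`a-Ascoli our set is closed as well, and it contains $1$.

Thus every broken segment can be replaced by a segment with the same ends, and any two points of $N$ are joined by a segment. So $\dev$ is injective, and its image is an open convex cone. On a complete line in this cone, the negative convex function $\hat f$ would be constant, contrary to (\ref{length}). An open convex cone containing no line is the cone over a bounded convex domain.
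\end{proof}

\section{The main theorem}

\begin{prop}\label{transport}
Let $u$ be as in statement 1 of Theorem \ref{main}, and let $z\in M$. Then $a(z)>0$ for all sufficiently small $\ep$.
\end{prop}

\begin{proof}
Fix an auxiliary Riemannian metric, a point $z_0$ where $h$ is definite, and a path $\sigma$ of length $L$ from $z_0$ to $z$. Let $K$ be a compact neighborhood of $\sigma$. We will move mass along $\sigma$ in steps of size comparable to $\sqrt\ep$.

We first find $c>0$ such that, for all small $\ep$ and all $y\in\sigma$, the closed ball $B_y$ of radius $c\sqrt\ep$ about $y$ lies in $K$ and
\begin{equation}\label{deep}
v_y\le\left(1+\frac\ep2\right)u\quad\mbox{on }B_y.
\end{equation}
It suffices to work in compact parts of finitely many charts. Put $F=v_y-(1+\ep)u$. Since $u$ is $C^2$, the function $F+C|t-y|^2$ is convex for a fixed constant $C$. By (\ref{pinch}) it vanishes at $y$ and is at most $C'\ep$ for $|t-y|\le\sqrt\ep$. By convexity, $F\le\theta C'\ep$ for $|t-y|\le\theta\sqrt\ep$ and $0<\theta\le1$. Choosing $\theta$ with $\theta C'\le\frac12\min|u|$ gives (\ref{deep}).

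Now set $\Lambda=40\cdot8^n$, and fix a number
\begin{equation}\label{radius}
R>\frac{2L\log\Lambda}{c}.
\end{equation}
Let $\rho$ be the $h$-distance from $K$. It is locally Lipschitz, and $d\rho\otimes d\rho\le h$ wherever it is differentiable. By completeness $\{\rho\le R\}$ is compact. Let $\eta\ge0$ be a continuous function with compact support which equals $1$ on this set. Put
$$b=\frac1{4\sqrt\ep},\qquad\chi=\max(e^{-b\rho}-e^{-bR},0),\qquad k=2b^2(\chi^2+e^{-2bR}\eta).$$
Then $d\chi\otimes d\chi\le k\,h$ almost everywhere, and $\chi\le1$. For small $\ep$ we also have $\chi\ge\frac12$ on $K$.

Let $y\in\sigma$, and let $w$ be any convex section such that
\begin{equation}\label{admissible}
\left(1+\frac\ep4\right)u\le w\le u,\qquad 2w-u\ \mbox{is convex}.
\end{equation}
We apply Proposition \ref{parts} to $v=v_y$ and $w$, and write $I_j=\int\chi^2\psi\,dm_j$. Both sections lie between $2u$ and $u$, so they are locally Lipschitz with uniform constants. Since each mixed measure is at most $\MA(v+w)$, we get $\int\eta\,dm_j\le C_R$, with $C_R$ independent of $\ep$, $y$ and $w$. Put
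$$E=C_R\,e^{-2bR}=C_R\,e^{-R/(2\sqrt\ep)}.$$
By (\ref{pinch}) and (\ref{admissible}), $\psi\le\ep$. Hence $4k\psi^2\le\frac12\chi^2\psi+\frac12\ep e^{-2bR}\eta$, and Proposition \ref{parts} gives $I_j\le2I_{j+1}+\ep E$. Therefore
$$I_0\le2^n(I_n+\ep E).$$

Where $\psi>0$ we have $v_y<w\le u$. By Lemma \ref{maximal}, only the point $y$ contributes to $I_n$, and so $I_n\le2\ep\,a(y)$. On $B_y$, (\ref{deep}) and (\ref{admissible}) give $\psi\ge\ep/5$, and so $\chi^2\psi\ge\ep/20$. We conclude that
\begin{equation}\label{step}
\int_{B_y}(-u)\MA(w)\le40\cdot2^n\,(a(y)+E).
\end{equation}

Choose points $z_0=y_0,y_1,\dots,y_N=z$ on $\sigma$ with $y_{i-1}\in B_{y_i}$ and $N\le L/(c\sqrt\ep)+1$. First take $y=y_0$ and $w=u$ in (\ref{step}). Since $\det u_{ij}>0$ at $z_0$, there is $c'>0$ such that for all small $\ep$,
$$c'\ep^{n/2}\le\Lambda(a(y_0)+E).$$
Next take $y=y_i$ and $w=\frac34u+\frac14v_{y_{i-1}}$. This section satisfies (\ref{admissible}), and $\MA(w)\ge4^{-n}\MA(v_{y_{i-1}})$. Thus
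$$a(y_{i-1})\le\Lambda(a(y_i)+E).$$
Combining these inequalities,
$$c'\ep^{n/2}\le\Lambda^{N+1}(a(z)+2E).$$
By (\ref{radius}), $\Lambda^{N+1}E=O(e^{-\delta/\sqrt\ep})$ for some $\delta>0$. This is $o(\ep^{n/2})$, so $a(z)>0$ for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume 1. Every point is good by Proposition \ref{transport} and Lemma \ref{vertex}, so Proposition \ref{convexity} gives 2.

Conversely, let $M=\Omega/\Gamma$ with $\Omega$ bounded and convex. By Cheng and Yau \cite{CY77,CY86}, the equation $\det u_{ij}=(-u)^{-n-2}$ has a unique negative convex solution vanishing on $\partial\Omega$. This solution is smooth in $\Omega$, and its tensor $h$ is a complete Riemannian metric. By uniqueness it is $\Gamma$-invariant as a section of $\tau^*$.
\end{proof}

On a compact manifold no cutoff is needed, and we can treat arbitrary convex sections.

\begin{thm}\label{rough}
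Let $M$ be a compact locally projectively flat manifold, and let $u$ be any negative convex section of $\tau^*$. The following are equivalent:
\begin{enumerate}
\item Some point of $M$ is not interior to any segment on which $u$ is affine.
\item $\MA(u)$ is not identically zero.
\item $M$ is properly convex.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z$ be a point as in 1, and $B$ a small coordinate ball about $z$. The convex envelope of $u|_{\partial B}$ exceeds $u$ at $z$. Otherwise, by Carath\'eodory's theorem, $u$ would be affine on a simplex with vertices on $\partial B$ and with $z$ in its relative interior. So there is an affine function $l$ with $l\le u$ on $\partial B$ and $l(z)>u(z)$. Every slope near that of $l$ then supports $u$ somewhere in $B$. This gives 2.

Assume 2. Since $M$ is compact and sections can be rescaled, the set $W$ of good points does not depend on the section used to define it. We claim that $\supp\MA(w)\subset W$ for every negative convex section $w$. Let $z\in\supp\MA(w)$, and let $v$ be the envelope at $z$ formed from $w$ with $\ep=1$. Then $\psi(z)=1$, and Proposition \ref{parts} and Lemma \ref{maximal} give
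$$0<\int\psi\,dm_0\le\int\psi\,dm_n=a(z).$$
The claim follows from Lemma \ref{vertex}. In particular the open set $W$ is not empty. Summing countably many sections, as in the proof of Proposition \ref{convexity}, we get a negative convex $f$ with $W\subset\supp\MA(f)$. By the claim equality holds, so $W$ is closed. Thus $W=M$, and Proposition \ref{convexity} gives 3.

Finally let $M=\Omega/\Gamma$ be properly convex. The ratio of $u$ to the Cheng-Yau solution is bounded, so $u\to0$ at $\partial\Omega$. The set where $u$ attains its minimum on $\Omega$ is therefore compact and convex. Any of its extreme points satisfies 1.
\end{proof}

\section{Twisted sections}

We now prove Theorem \ref{twisted}. We construct a twisted section on a hyperbolic surface which is affine near a closed geodesic, and then graft along that geodesic as in Sullivan-Thurston \cite{ST} and Goldman \cite{Gol}.

Let $(S,g)$ be a closed hyperbolic surface of genus two, modeled on the hyperboloid $XY-Z^2=1$, $Y>0$. A closed one-form $\theta$ is locally $d\log U$. Extending $-U$ homogeneously from the hyperboloid gives a negative twisted section, whose tensor is
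$$h=g-\frac{\na^2U}{U}=g-\na\theta-\theta\otimes\theta.$$
Let $\gamma$ be a nonseparating simple closed geodesic of length $\ell$. Fermi coordinates $(r,s)$ about $\gamma$ are given by
$$(X,Y,Z)=(e^s\cosh r,\ e^{-s}\cosh r,\ \sinh r),\qquad s\in\re/\ell\mathbb Z.$$
By the collar lemma, the collar $\{\ell\cosh r\le1\}$ is embedded.

Let $\ell\to0$, with the other Fenchel-Nielsen coordinates fixed. The complement of $\{\ell\cosh r<\frac12\}$ can be identified with a fixed compact surface $S'$ on which the metrics converge smoothly. We may arrange that $(\ell\cosh r,s/\ell)$ are fixed coordinates on the two annuli $\{\frac12\le\ell\cosh r\le1\}$. There is a fixed closed form $\alpha$ on $S'$ equal to $-d(s/\ell)$ on these annuli, because $S'$ is connected and the two boundary periods cancel. Let $\theta=\ell\alpha$ on $S'$ and $\theta=-ds$ on the collar. Then $\theta\to0$ in $C^1(S')$. Fix $\ell<\frac14$ so small that $h>0$ on $S'$.

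On the collar, use the projective coordinates $x=X/Y>0$ and $y=Z/Y$. There $U=e^{-s}$, and the section is
$$u=-\frac1{\cosh r}=-\sqrt{1-y^2/x}.$$
Choose a smooth, positive, concave, nonincreasing function $G(q)$ on $[0,1)$ which is constant near $0$ and equals $\sqrt{1-q}$ for $q\ge\frac12$. Replace $u$ on the collar by $-G(y^2/x)$. This multiplies $u$ by a function of $r$, and does not change it on $S'$. The new section is convex, since $y^2/x$ is convex and $-G$ is convex and nondecreasing. Near $\gamma$ it is constant in the coordinates $(x,y)$.

In these coordinates $\gamma$ is the positive $x$-axis modulo the map $(x,y)\mapsto(e^{2\ell}x,e^\ell y)$. The quotient of $\re^2\setminus\{0\}$ by this map is an affine torus, which contains a copy of a neighborhood of $\gamma$. Cut the torus and $S$ along $\gamma$, and insert the resulting annulus into $S$. We obtain a closed locally projectively flat surface. The coordinate changes on the annulus are affine, so the factors $\lambda$ are constant there, and our twisted section extends over the annulus as a constant. It has $h\ge0$ everywhere and $h>0$ on $S'$. The two boundary lines of a lift of the annulus develop onto the same ray, so the surface is not convex. This proves Theorem \ref{twisted}.

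\begin{rem}
Divide the cone over this surface by a dilation. The result is a compact affine three-manifold which is not convex. On it, $\beta=-d\log(-\hat u)$ is a closed one-form whose covariant derivative $h+\beta\otimes\beta$ is semidefinite, and definite on an open set. So in the theorems of Koszul and Shima, definiteness at one point is not enough.
\end{rem}

\section{The degenerate case}

Suppose $u<0$ and $u_{ij}\equiv0$. Then $\hat u$ develops to a linear function which is invariant under the holonomy. The holonomy acts on the hyperplane $\hat u=-1$ by volume-preserving affine maps, so $M$ is an affine manifold with parallel volume. Conversely, every such manifold carries the section $u=-1$.

The proof of Theorem \ref{markus} rests on the observation of Goldman and Hirsch \cite{GH} that the volume can be computed from any equivariant map in place of the developing map. We apply it to a map into $\partial\Omega$.

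\begin{proof}[Proof of Theorem \ref{markus}]
Let $\Gamma$ be the group and $M=\Omega/\Gamma$. Passing to a subgroup of index at most two, we may assume that $\Gamma$ preserves the standard volume form $\omega$. Let $F:\Omega\to\re^n$ be locally Lipschitz and $\Gamma$-equivariant. Then
\begin{equation}\label{volume}
\int_MF^*\omega=\int_M\omega>0.
\end{equation}
Indeed, $V(x)=F(x)-x$ is a vector field on $M$. If $V$ is smooth, the pullback of $\omega$ by $(x,s)\mapsto x+sV(x)$ is a closed form on $M\times[0,1]$, and Stokes' theorem applies. The general case follows by approximating $V$ in $W^{1,n}$.

Suppose $\Omega\ne\re^n$. We will find such an $F$ whose image has measure zero. Then $F^*\omega=0$ almost everywhere by the area formula, contrary to (\ref{volume}).

Let $E$ be the space of directions of the lines contained in $\Omega$. Then $\Gamma$ acts affinely on $\Omega/E$, a convex domain of positive dimension which contains no line. If $\Omega/E$ is bounded, the preimage of its centroid is a proper invariant affine subspace. A partition of unity on $M$ gives a smooth equivariant $F$ with values in this subspace.

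If $\Omega/E$ is unbounded, its recession cone is nonzero and contains no line. So
$$\mathcal R=\{\xi\in\re^n:\ \Omega+\xi\subset\Omega\}\setminus E$$
is nonempty and convex, and it is invariant under the linear parts of $\Gamma$. A partition of unity gives a smooth vector field $\xi$ on $M$ whose lift takes values in $\mathcal R$. For $x\in\Omega$ and $\zeta\in\re^n$, let
$$p(x,\zeta)=\frac1{\sup\{s>0:\ x-s\zeta\in\Omega\}}\in[0,\infty).$$
This function is locally bounded. It is convex in $\zeta$, being a gauge, and convex in $x$, because the denominator is concave. So it is locally Lipschitz. Moreover $p(x,\xi(x))>0$, since otherwise $\Omega$ would contain a line in the direction $\xi(x)\notin E$. Thus
$$F(x)=x-\frac{\xi(x)}{p(x,\xi(x))}$$
is locally Lipschitz and equivariant. It takes values in the null set $\partial\Omega$.
\end{proof}

We end with a conclusion which needs no assumption on the rank of $h$. Let $\Delta$ be an $(m+1)$-simplex, and let $\Delta'$ be $\Delta$ with the interior of one facet removed. Following Carri\`ere and Choi \cite{Choi}, $M$ is \emph{$m$-convex} if every projective immersion $\Delta'\to M$ extends to $\Delta$. For $m=1$ this is convexity. Loftin \cite{Lof} suggested that $m$-convexity should correspond to allowing $m-1$ negative eigenvalues of $u_{ij}$. We prove this implication for $m=n-1$. The argument is in the spirit of Carri\`ere \cite{Car} and Choi \cite{Choi2}, who treat affine manifolds.

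\begin{prop}
Let $M^n$ be compact, $n\ge2$. If $\tau^*$ has a negative $C^2$ section $u$ whose Hessian has at most $n-2$ negative eigenvalues at each point, then $M$ is $(n-1)$-convex. In particular, a closed surface with $h\ge0$ is convex.
\end{prop}

\begin{proof}
Let $\Delta$ be an $n$-simplex, and lift an immersion of $\Delta'$ to $\tilde M$. We may regard $\Delta'$ as a subset of $\tilde M$ on which $\dev:\tilde M\to\sph^n$ is the inclusion. Let $Q\subset\Delta'$ be the compact union of the remaining facets. Let $H$ be the open hemisphere which contains the interior $\Delta^\circ$ and has the missing facet in its boundary.

On each slice of $\Delta$ parallel to the missing facet, the Hessian of $u$ is nowhere negative definite. So $u+\delta|t|^2$ has no interior maximum on the slice for any $\delta>0$. Hence $u\le\max_Qu<0$ on $\Delta'$, and $\Delta'$ has finite volume for the invariant density $(-u)^{-n-1}dt$.

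Suppose that points $x_i\in\Delta^\circ$ leave every compact subset of $\tilde M$. We may assume that their images converge in $M$. In a chart at the limit, take balls of a fixed small radius centered at these images, and lift them to balls $B_i$ about $x_i$. After passing to a subsequence, the $B_i$ are disjoint from each other and from $Q$. The set $B_i^+=B_i\cap\dev^{-1}(H)$ is convex and contains half of $B_i$. Its intersection with $\Delta^\circ$ is nonempty and open. This intersection is also closed in $B_i^+$, since a limit point which develops into $H$ lies in $\Delta^\circ\cup Q$. So $B_i^+\subset\Delta^\circ$ for all $i$, which contradicts finite volume.

Thus $\Delta'$ is relatively compact in $\tilde M$. The inclusion of $\Delta^\circ$ is Lipschitz for the metrics pulled back from $\sph^n$, so it extends to $\Delta$.
\end{proof}

\begin{rem}
Loftin also considers compact manifolds with boundary on which $u$ vanishes. In that setting $h\ge0$ alone does not imply convexity. For $n\ge3$, consider the rays through the points $(y_1,y_2,t)\in\re^2\times\re^{n-1}$ with $y_1,y_2\ge0$, $(y_1,y_2)\ne0$ and $t\ne0$. Divide by the unimodular map $(e^{2n-1}y_1,e^{-1}y_2,e^{-2}t)$. The quotient is $[0,1]\times\sph^{n-2}\times\sph^1$. The invariant convex function $\hat u=-(y_1y_2^{2n-1})^{1/(2n)}$ vanishes exactly on its boundary. Since the subspace $t=0$ is missing, this manifold is not $m$-convex for any $m\le n-2$.
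\end{rem}

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{Blo} Z. B{\l}ocki, Estimates for the complex Monge-Amp\`ere operator, \emph{Bull. Polish Acad. Sci. Math.} 41 (1993), 151--157.

\bibitem{Car} Y. Carri\`ere, Autour de la conjecture de L. Markus sur les vari\'et\'es affines, \emph{Invent. Math.} 95 (1989), 615--628.

\bibitem{CY77} S.-Y. Cheng and S.-T. Yau, On the regularity of the Monge-Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$, \emph{Comm. Pure Appl. Math.} 30 (1977), 41--68.

\bibitem{CY86} S.-Y. Cheng and S.-T. Yau, Complete affine hypersurfaces I. The completeness of affine metrics, \emph{Comm. Pure Appl. Math.} 39 (1986), 839--866.

\bibitem{Choi} S. Choi, \emph{The convex and concave decomposition of manifolds with real projective structures}, M\'em. Soc. Math. Fr. 78, 1999.

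\bibitem{Choi2} S. Choi, The universal cover of an affine three-manifold with holonomy of shrinkable dimension $\le2$, \emph{Internat. J. Math.} 11 (2000), 305--365.

\bibitem{CLT} D. Cooper, D. Long and S. Tillmann, Deforming convex projective manifolds, \emph{Geom. Topol.} 22 (2018), 1349--1404.

\bibitem{Dem} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, \emph{Ann. Inst. Fourier} 35 (1985), 189--229.

\bibitem{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} 159 (2004), 1247--1274.

\bibitem{DGH} F. Diaf, B. Galiay and M. Hanounah, On divisible domains of the flat affine space with parallel volume, arXiv:2611.19331.

\bibitem{Fil} F. Fillastre, Fuchsian convex bodies: basics of Brunn-Minkowski theory, \emph{Geom. Funct. Anal.} 23 (2013), 295--333.

\bibitem{Fox} D. J. F. Fox, Covolume products of invariant convex bodies and hyperbolic affine spheres, arXiv:2611.36372.

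\bibitem{Gol} W. Goldman, Projective structures with Fuchsian holonomy, \emph{J. Differential Geom.} 25 (1987), 297--326.

\bibitem{GH} W. Goldman and M. Hirsch, The radiance obstruction and parallel forms on affine manifolds, \emph{Trans. Amer. Math. Soc.} 286 (1984), 629--649.

\bibitem{GT} V. Guedj and T. D. T\^o, Monge-Amp\`ere equations on compact Hessian manifolds, arXiv:2106.14740.

\bibitem{Gut} C. Guti\'errez, \emph{The Monge-Amp\`ere equation}, Birkh\"auser, 2001.

\bibitem{vH} J. van Heijenoort, On locally convex manifolds, \emph{Comm. Pure Appl. Math.} 5 (1952), 223--242.

\bibitem{JK} K. Jo and I. Kim, On the Markus conjecture in convex case, arXiv:1809.07918.

\bibitem{Kos} J.-L. Koszul, Vari\'et\'es localement plates et convexit\'e, \emph{Osaka J. Math.} 2 (1965), 285--290.

\bibitem{LN} C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in \emph{Contributions to Analysis}, Academic Press, 1974, 245--272.

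\bibitem{Lof} J. Loftin, Riemannian metrics on locally projectively flat manifolds, \emph{Amer. J. Math.} 124 (2002), 595--609.

\bibitem{RT} J. Rauch and B. A. Taylor, The Dirichlet problem for the multidimensional Monge-Amp\`ere equation, \emph{Rocky Mountain J. Math.} 7 (1977), 345--364.

\bibitem{Sac} R. Sacksteder, On hypersurfaces with no negative sectional curvatures, \emph{Amer. J. Math.} 82 (1960), 609--630.

\bibitem{Shi} H. Shima, Hessian manifolds and convexity, in \emph{Manifolds and Lie groups}, Birkh\"auser, 1981, 385--392.

\bibitem{SY} H. Shima and K. Yagi, Geometry of Hessian manifolds, \emph{Differential Geom. Appl.} 7 (1997), 277--290.

\bibitem{Siu} Y.-T. Siu, A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds, \emph{J. Differential Geom.} 19 (1984), 431--452.

\bibitem{ST} D. Sullivan and W. Thurston, Manifolds with canonical coordinate charts: some examples, \emph{Enseign. Math.} 29 (1983), 15--25.

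\bibitem{Wu} H. Wu, Some theorems on projective hyperbolicity, \emph{J. Math. Soc. Japan} 33 (1981), 79--104.

\end{thebibliography}

\end{document}
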